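# Exact threshold of the dynamical response of a Coulomb quantum wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density response of a one dimensional quantum wire with parabolic dispersion and the full unscreened Coulomb interaction, without the random phase approximation (RPA) or bosonization. For spin-polarized electrons at zero temperature we prove that the lowest excitation energy at wave vector $q$ and the root-mean-square frequency of the oscillator strength both equal an explicit plasmon frequency, up to a relative error bounded uniformly in the length of the wire. The error vanishes as $1/\ln(1/q)$ at every density, and it vanishes for all $q\le k_F$ in the dilute limit. In either limit the plasmon exhausts the $f$-sum rule, and the region of the RPA electron-hole continuum contains no states at all. We show that the logarithmic term of the RPA dispersion is exact, whereas the next term fails in thin wires. For arbitrary spin and temperature we prove a weaker result, that long wavelength density waves of suitable finite amplitude oscillate at the plasma frequency.

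## I. INTRODUCTION

The one dimensional (1D) plasmon seen by Goñi *et al.* [1] in GaAs quantum wires is well described by RPA. Das Sarma and Hwang [2] worked out the RPA response of such a wire in detail. For a clean system at zero temperature they found a single undamped mode, with frequency of order $q\sqrt{\ln(1/q)}$, lying above a weak electron-hole continuum. They rejected an additional damped mode proposed in Ref. [3]. They also argued that the RPA dispersion holds through second order in $q$, because it agrees to that order with the Tomonaga-Luttinger model [4].

Much has been learned from effective theories. Bosonization describes the Coulomb wire as a nearly ordered Wigner crystal [5]. Thin wires [6] and dilute wires [7] have been treated by asymptotic expansions. Nonlinear Luttinger liquid theory describes the threshold singularities caused by band curvature, taking the threshold energy as an input [8]. The plasmon at strong coupling has been revisited within RPA and bosonization [9]. These approaches lead one to expect that the plasmon is the lowest excitation of a spin-polarized wire, but they give no bound on the error for the microscopic Hamiltonian.

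The rigorous construction of nonintegrable Luttinger liquids [10] requires weak short-range interactions. More generally, the bottom of the spectrum at fixed momentum in the thermodynamic limit is the subject of long-standing conjectures [11]. Sum rules bound it only from above.

In this paper we prove a matching lower bound for the spin-polarized wire, with the confinement model of Ref. [2] and at any coupling. To our knowledge this has not been done before.

Several ingredients are borrowed. Convexity in ordered coordinates and the associated variance inequality are due to Brascamp and Lieb [12]. The equation for the gradient of an eigenfunction is that of Helffer and Sjöstrand [13]. Boursier [14] and Pei [15] have used such tools for classical 1D Riesz gases, and our Sec. III D is an imaginary-time analog of Pei's comparison with a fixed resistor network. The role of subadditivity for spectral thresholds was stressed in Ref. [11]. We combine these ideas with a minimum principle over momentum sectors.

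Section II defines the model and states the main result. Section III proves the lower bound on the dispersion. Section IV proves the upper bound and derives the consequences for the structure factor and the dielectric function. Section V treats spin and temperature, and Sec. VI concludes.

## II. THEORY

### A. Model and main result

We set $\hbar$, the effective mass and the density $n$ equal to one. The ring then has length $N$, the number of electrons, and wave vectors are multiples of $2\pi/N$. The two parameters are the wire width $a$, in units of $1/n$, and the coupling $g=e^2/\epsilon_b=1/(na_B)$, where $a_B$ is the effective Bohr radius. The Hamiltonian is

$$H=\sum_j\frac{p_j^2}{2}+\frac1{2N}\sum_{k\ne0}v(k)\sum_{i\ne j}e^{ik(x_i-x_j)},\tag{1}$$

where $v$ is the Fourier transform of

$$V(x)=g\iint\frac{n_\perp(z)\,n_\perp(z')\,dz\,dz'}{\sqrt{x^2+(z-z')^2}},\qquad n_\perp(z)=\frac2a\cos^2\frac{\pi z}{a},\quad |z|\le\frac a2 .\tag{2}$$

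Until Sec. V the electrons are fully spin polarized, so that $k_F=\pi$, and $N\ge3$ is odd.

Let $\omega_*(q)$ be the lowest excitation energy among all states of total momentum $q$. With $\rho_q=\sum_je^{iqx_j}$, define

$$S(q,\omega)=\frac1N\sum_m|\langle m|\rho_q|0\rangle|^2\,\delta(\omega-E_m+E_0),\qquad F(q,\omega)=\frac{2\omega}{q^2}S(q,\omega).\tag{3}$$

By the $f$-sum rule the oscillator strength $F$ is a probability distribution in $\omega$. We write $\bar\omega(q)^2=\int\omega^2F\,d\omega$.

Our reference frequency is that of the classical Coulomb chain,

$$\Omega(q)^2=4g\sum_{r\ge1}\frac{1-\cos qr}{r^3}=2gq^2\Big[\ln\frac1{|q|}+\frac32\Big]+O(gq^4).\tag{4}$$

We also put

$$\ell(q)=\ln\frac{2\pi}{|q|},\qquad \kappa=g^{-1/4},\qquad \delta=a+\kappa .$$

For $0<|q|\le\pi$ the ratio $\Omega^2/(gq^2\ell)$ lies between two positive numerical constants.

**Main result.** *For every $\delta_0>0$ there is a constant $C$ such that, for all $g,a>0$ with $\delta\le\delta_0$, all odd $N\ge3$ and all allowed $0<q\le\pi$,*

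$$\frac{\Omega(q)}{1+C\delta/\ell(q)}\ \le\ \omega_*(q)\ \le\ \bar\omega(q)\ \le\ \Omega(q)\Big[1+\frac{C\delta}{\ell(q)}\Big].\tag{5}$$

Since $\delta_0$ is arbitrary, every density and width is covered. Lowering the density of a given wire sends $\delta$ to zero. In Secs. II–IV, $C$ and $c$ denote positive constants that depend only on $\delta_0$ and may change from line to line.

### B. Ordered coordinates

The distribution of $z-z'$ in Eq. (2) is even and unimodal, being a convolution of two such distributions. It is therefore a mixture of uniform distributions on $[-t,t]$ with $t\le a$. For $x>0$ each of these contributes $(g/t)\,\mathrm{arsinh}(t/x)$ to $V$, with second derivative $g(2x^2+t^2)/[x^2(x^2+t^2)^{3/2}]$. Hence

$$\frac{2g}{(x+a)^3}\le V''(x)\le\frac{2g}{x^3},\qquad x>0.\tag{6}$$

An antisymmetric wave function is determined by its values for $x_1<\dots<x_N<x_1+N$, and it vanishes on the boundary of this region. Extend the labels by $x_{j+N}=x_j+N$ and write

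$$x_j=j+R+\kappa u_j,\qquad \sum_{j=1}^Nu_j=0,$$

$$y_{jr}=u_{j+r}-u_j,\qquad s_{jr}=x_{j+r}-x_j=r+\kappa y_{jr}.$$

Gradients and vectors below refer to the hyperplane $\sum u_j=0$. At total momentum $Q$ we have $H=Q^2/2N+\sqrt g\,h$ up to a constant, where

$$h=-\tfrac12\nabla^2+U,\qquad U=g^{-1/2}\sum_{r\ge1}\sum_{j=1}^N\big[V(s_{jr})-V(r)\big],\tag{7}$$

with Dirichlet conditions on the simplex $s_{j1}>0$. Each inner sum in Eq. (7) is nonnegative, because $V$ is convex and $\sum_jy_{jr}=0$.

Cyclic relabeling is an even permutation for odd $N$. It sends $R$ to $R+1$ and $u$ to $\theta u$, where $(\theta u)_j=u_{j+1}$. We say that $f$ belongs to *sector* $k$ (modulo $2\pi$) if $f(\theta u)=e^{-ik}f(u)$. The states of momentum $Q$ are then $e^{iQR}f(u)$ with $f$ in sector $Q$.

The ground state of $h$ is unique and positive, so it lies in sector $0$. If $\Delta(k)$ is the lowest excitation energy of $h$ in sector $k$, with $\Delta(0)=0$, then

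$$\omega_*(Q)=Q^2/2N+\sqrt g\,\Delta(Q).\tag{8}$$

It is convenient to remove the hard walls. Let $V_\eta$ be a smooth function on the real line that equals $V$ for $x\ge\eta$. We take $V_\eta''=1/\eta$ for $x\le\eta/2$, and a convex combination of $V''$ and $1/\eta$ in between. For small $\eta$, the potential $U$ built from $V_\eta$ is smooth on the whole hyperplane. Writing $\xi_{jr}=\xi_{j+r}-\xi_j$ for a vector $\xi$, it satisfies

$$\xi^*U''\xi\ge\sum_{j,r}c_{jr}|\xi_{jr}|^2,\qquad c_{jr}=\frac{2}{(r+a+\kappa|y_{jr}|)^3}.\tag{9}$$

It also satisfies $\sqrt g\,U\ge\sum_j\min(s_{j1},0)^2/2\eta-NV(1)$, so it grows quadratically.

Lower bounds on $\Delta(k)$ survive the limit $\eta\to0$ at fixed $N$. Indeed, a trial function compactly supported in the simplex has an $\eta$-independent energy for small $\eta$. The upper limit of each sector minimum is thus at most its Dirichlet value. Conversely, the ground states have bounded kinetic energy and concentrate on the simplex. By compactness and Fatou's lemma they converge in $L^2$ to the Dirichlet ground state, and their energies converge too. We use the smooth problem until the end of Sec. III.

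### C. Ground-state representation

Write the normalized ground state as $\psi=e^{-W}$. Averages, inner products and norms are taken with weight $\psi^2$. Dividing wave functions by $\psi$ turns $h$, less its ground-state energy, into

$$\mathcal L=-\tfrac12\nabla^2+\nabla W\cdot\nabla,\qquad\langle f,\mathcal Lf\rangle=\tfrac12\|\nabla f\|^2 .$$

Let $A=W''$. The Schrödinger equation says that $U-\frac12(|\nabla W|^2-\nabla^2W)$ is constant. Differentiation gives

$$U''=A^2+\mathcal LA,\qquad\nabla\mathcal Lf=(\mathcal L+A)\nabla f,\tag{10}$$

where $\mathcal L$ acts entry by entry.

We quote two standard results.

(i) The ground state in a convex confining potential is log-concave [12], so $A\ge0$. A linear function of $u$ then has a log-concave distribution. Its centered absolute moment of order $p$ is therefore at most $C_p\sigma^p$, where $\sigma$ is its standard deviation and $C_p$ depends only on $p$ [16].

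(ii) For $A\ge0$, the operators $P_\tau=e^{-\tau\mathcal L}$ form the transition semigroup of a nonexploding diffusion $X_\tau$. They obey the gradient bound and the reverse logarithmic Sobolev inequality [17],

$$|\nabla P_\tau f|\le P_\tau|\nabla f|,\qquad\frac{|\nabla P_1f|^2}{2P_1f}\le P_1(f\ln f)-P_1f\,\ln P_1f\quad(f>0).\tag{11}$$

## III. PLASMON DISPERSION AS THE SPECTRAL THRESHOLD

The spring constants $c_{jr}$ in Eq. (9) become small wherever the electrons are far apart, and a long wire always contains such regions. We first show that they are rare in all low energy states (Secs. III A–C). We then bound $A$ from below (Sec. III D) and deduce the threshold (Sec. III E).

### A. Static response of a separation

For $y=y_{jr}$ let $\tilde y=y-\langle y\rangle$, and define the static susceptibility $\chi_y=2\langle\tilde y,\mathcal L^{-1}\tilde y\rangle$. We claim that

$$\chi_y\le Cr\Big(1+\max_i|\langle y_{i1}\rangle|\Big)^3.\tag{12}$$

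The proof does not use the symmetry $\theta$. The claim thus also holds after a linear function is added to $U$.

Put $M=\mathcal L+A$. For a smooth compactly supported vector field $b$, integration by parts and Eq. (10) give

$$\|Mb\|^2=\|\mathcal Lb\|^2+\sum_l\langle\partial_lb,A\,\partial_lb\rangle+\langle b,U''b\rangle\ge\langle b,U''b\rangle .\tag{13}$$

The operator $M$ is unitarily equivalent to a nonnegative Schrödinger operator with a smooth matrix potential. It is therefore essentially self-adjoint on such fields. By Eq. (13) it has no kernel, so the fields $Mb$ are dense.

The field $B=\nabla\mathcal L^{-1}\tilde y$ satisfies $MB=\nabla y$ and $\|B\|^2=\chi_y$. The Schwarz inequality and Eq. (13) give

$$|\langle B,Mb\rangle|^2=|\langle\nabla y,b\rangle|^2\le\big\langle\nabla y\cdot(U'')^{-1}\nabla y\big\rangle\,\|Mb\|^2 .$$

Keeping only the nearest neighbor terms of Eq. (9), we obtain for $r<N$

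$$\chi_y\le\sum_{i=j}^{j+r-1}\langle1/c_{i1}\rangle\le C\sum_{i=j}^{j+r-1}\big\langle(1+|y_{i1}|)^3\big\rangle.\tag{14}$$

Let $\sigma$ be the standard deviation of $y_{i1}$. Since $\langle y_{i1},\mathcal Ly_{i1}\rangle=1$, the Schwarz inequality gives $\sigma^4\le\chi_{y_{i1}}/2$. Equation (14) and fact (i) then give

$$\sigma^4\le C\big(1+|\langle y_{i1}\rangle|+\sigma\big)^3 .$$

Hence $\sigma\le C(1+|\langle y_{i1}\rangle|)$. Inserting this in Eq. (14), and using (i) again, proves Eq. (12) for $r<N$. Larger $r$ follow because $y_{jr}$ is periodic in $r$.

### B. Energy cost of a deformation

We next prove the quadratic form inequality

$$|y_{jr}|\le C\sqrt r\,(1+\mathcal L).\tag{15}$$

Consider $h-\lambda y$ with $y=\pm y_{jr}$ and $\lambda\ge0$. Let $E(\lambda)$ be its ground-state energy, and let $\langle\cdot\rangle_\lambda$ and $\chi_y(\lambda)$ refer to its ground state. Then $E'=-\langle y\rangle_\lambda$ and $E''=-\chi_y(\lambda)$. Cyclic symmetry gives $\langle y\rangle_0=0$.

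For $r=1$, Eq. (14) has a single term, so $d\langle y\rangle_\lambda/d\lambda\le C(1+\langle y\rangle_\lambda)^3$. It follows that $\langle y\rangle_\lambda\le1$ for $\lambda\le c$, and so $E(c)\ge E(0)-c$. This is the inequality

$$\pm y_{j1}\le1+\mathcal L/c.\tag{16}$$

For general $r$, let $D(\lambda)=\langle h\rangle_\lambda-E(0)$. Equation (16) gives $|\langle y_{i1}\rangle_\lambda|\le1+D/c$ for every $i$. By Eq. (12),

$$D'=\lambda\chi_y(\lambda)\le Cr\lambda(1+D)^3,\qquad D(0)=0 .$$

Thus $D\le1$ and $\chi_y\le Cr$ for $\lambda\le\lambda_r=c/\sqrt r$. Consequently $E(\lambda_r)\ge E(0)-C$, which means that $\pm y_{jr}\le C\sqrt r(1+\mathcal L)$.

To pass to $|y_{jr}|$, take fixed smooth functions $t_\pm$ of $y_{jr}$ with $t_+^2+t_-^2=1$, supported in $\pm y_{jr}\ge-1$. Apply the two inequalities to $t_+f$ and $t_-f$ and add them. On the respective supports $|y_{jr}|\le\pm y_{jr}+2$, and the localization adds at most $C\|f\|^2$ to $\langle f,\mathcal Lf\rangle$. This proves Eq. (15).

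### C. Deformations in low energy states

Let $\Pi$ be the spectral projection onto $\mathcal L\le4$, and let $Y=Y_{jr}=(1+y_{jr}^2/r)^{1/2}$. We claim that

$$\big\langle(P_\tau Y^3)\,|f|^2\big\rangle\le C\|f\|^2\qquad\text{for }f=\Pi f,\quad\tau\ge0.\tag{17}$$

Write $f=P_1f_1$, with $\|f_1\|\le e^4\|f\|$. Then $|f|^2\le(P_1|f_1|)^2$. Since $P_\tau$ is symmetric, it suffices to show that $\langle Y^3\mu_\tau\rangle\le C\|f_1\|^2$ for $f_1\ge0$, where

$$\mu_0=(P_1f_1)^2,\qquad\mu_\tau=P_\tau\mu_0 .$$

By approximation we may assume that $f_1$ lies between two positive constants.

The second inequality in Eq. (11) and Jensen's inequality give $\frac18|\nabla\ln\mu_0|^2\le\ln[P_1(f_1^2)/\mu_0]$. Exponentiating, multiplying by $\mu_0$ and averaging, we obtain the case $\tau=0$ of

$$\big\langle\mu_\tau\exp\big(\tfrac18|\nabla\ln\mu_\tau|^2\big)\big\rangle\le\|f_1\|^2.\tag{18}$$

The function $\mu\exp(p^2/8\mu^2)$ is jointly convex in $(\mu,p)$ and increasing in $p\ge0$. The first inequality in Eq. (11) and Jensen's inequality therefore extend Eq. (18) to all $\tau$.

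Now let $Z=\min(Y,K)$ with $K\ge1$. Equation (15) gives $Z\le C(1+\mathcal L)$. We apply this to the function $Z\sqrt{\mu_\tau}$ and use $|\nabla Z|^2\le2$ and Hölder's inequality:

$$\langle Z^3\mu_\tau\rangle\le C\big\langle Z^2(1+|\nabla\ln\mu_\tau|^2)\mu_\tau\big\rangle\le C\langle Z^3\mu_\tau\rangle^{2/3}\big\langle(1+|\nabla\ln\mu_\tau|^2)^3\mu_\tau\big\rangle^{1/3}.$$

The last average is at most $C\|f_1\|^2$ by Eq. (18). Letting $K\to\infty$ proves Eq. (17).

### D. Lower bound on $A$

Put $\nu(k)=\Omega(k)/\sqrt g$, so that

$$\nu(k)^2=\sum_r\bar c_r|1-e^{ikr}|^2<16,\qquad\bar c_r=2/r^3.\tag{19}$$

For a vector $b$ let $b_k=N^{-1/2}\sum_je^{-ikj}b_j$, with $0<|k|\le\pi$. The component $k=0$ vanishes on our hyperplane. Let $\hat\nu$ be the matrix that multiplies $b_k$ by $\nu(k)$. Then $\xi^*\hat\nu^2\xi=\sum_{j,r}\bar c_r|\xi_{jr}|^2$.

Fix a configuration $u$ and two vectors $b$ and $d$. Start the diffusion at $X_0=u$ and solve $\dot\xi=-A(X_\tau)\xi$ with $\xi(0)=b$. Since $A\ge0$, we have $|\xi|\le|b|$. By Itô's formula and Eq. (10),

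$$\xi^*A(X_\tau)\xi+\int_0^\tau\big(|\dot\xi|^2+\xi^*U''\xi\big)\,d\tau'$$

is a local martingale. It is nonnegative, so its expectation does not increase. With Eq. (9) this gives

$$b^*A(u)b\ge\mathbb E_u\int_0^\infty\Big(|\dot\xi|^2+\sum_{j,r}c_{jr}(X_\tau)|\xi_{jr}|^2\Big)d\tau.\tag{20}$$

Compare $\xi$ with $\zeta(\tau)=e^{-\tau\hat\nu}d$, using

$$|\dot\xi|^2\ge2\,\mathrm{Re}\,\dot\xi^*\dot\zeta-|\dot\zeta|^2,\qquad c_{jr}|\xi_{jr}|^2\ge2\bar c_r\,\mathrm{Re}\,\xi_{jr}^*\zeta_{jr}-\frac{\bar c_r^2}{c_{jr}}|\zeta_{jr}|^2 .$$

Because $\ddot\zeta=\hat\nu^2\zeta$, the cross terms add up to the derivative of $2\,\mathrm{Re}\,\xi^*\dot\zeta$. They integrate to $2\,\mathrm{Re}\,b^*\hat\nu d$. Also $\int_0^\infty(|\dot\zeta|^2+\zeta^*\hat\nu^2\zeta)\,d\tau=d^*\hat\nu d$. Therefore

$$b^*A(u)b\ge2\,\mathrm{Re}\,b^*\hat\nu d-d^*\hat\nu d-\int_0^\infty\sum_{j,r}\bar c_r\,(P_\tau G_{jr})(u)\,|\zeta_{jr}(\tau)|^2\,d\tau,\tag{21}$$

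where

$$G_{jr}=\frac{\bar c_r}{c_{jr}}-1=\Big(1+\frac{a+\kappa|y_{jr}|}{r}\Big)^3-1\le\frac{C\delta}{\sqrt r}\,Y_{jr}^3 .$$

Equation (21) holds at each $u$, so $b$ and $d$ may be square integrable vector fields. Suppose that $d=\Pi d$. Then each $\zeta_{jr}(\tau)$, as a function of $u$, lies in the range of $\Pi$. By Eq. (17), the average of the last term in Eq. (21) is at most

$$C\delta\sum_k\frac{\|d_k\|^2}{2\nu(k)}\sum_r\frac{|1-e^{ikr}|^2}{r^{7/2}}\le C\delta\sum_k\frac{k^2\|d_k\|^2}{\nu(k)}\le C_1\delta\sum_k\frac{\nu(k)}{\ell(k)}\|d_k\|^2 .$$

The extra factor $r^{-1/2}$ has removed the Coulomb logarithm from the error. Choosing $d_k=\Pi b_k/[1+C_1\delta/\ell(k)]$, we arrive at

$$\langle b,Ab\rangle\ge\sum_k\nu_-(k)\,\|\Pi b_k\|^2,\qquad\nu_-(k)=\frac{\nu(k)}{1+C_1\delta/\ell(k)}.\tag{22}$$

### E. The threshold

Fix $q$ and define

$$\varphi(k)=\frac{\min\{\nu(k),\nu(q)\}}{1+C_2\delta/\ell(q)} .$$

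This function has two properties that we need.

First, it is subadditive: $\varphi(k+k')\le\varphi(k)+\varphi(k')$. For $\nu$ this is the triangle inequality applied to Eq. (19). Taking the minimum with a constant preserves it.

Second, $\varphi(k)<\nu_-(k)$ for all $k\ne0$ if $C_2$ is large enough. To see this, put $t=\max\{1,\nu(k)/\nu(q)\}$. We claim that $\ell(q)/\ell(k)\le Ct$. This is clear for $|k|\le q$. For $|k|>q$ it follows from

$$\frac{\ell(q)}{\ell(k)}\le C\Big(\frac{|k|}{q}\Big)^{2/3},\qquad\frac{\nu(k)}{\nu(q)}\ge c\,\frac{|k|}{q}\Big(\frac{\ell(k)}{\ell(q)}\Big)^{1/2}.$$

Since $\nu(k)=t\min\{\nu(k),\nu(q)\}$ and $t\ge1$, any $C_2>CC_1$ will do.

We now show that $\Delta\ge\varphi$. Suppose not, and let $p$ be a sector at which $\Delta-\varphi$ takes its negative minimum. Then $p\ne0$. Let $\Phi$ be an eigenfunction of $\mathcal L$ in this sector with eigenvalue

$$E=\Delta(p)<\varphi(p)<4 .$$

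The field $b=\nabla\Phi$ is nonzero and square integrable. By Eq. (10) and essential self-adjointness it is an eigenvector of $M$ with eigenvalue $E$. Equation (22) then gives

$$0=\langle b,(\mathcal L+A-E)b\rangle\ge\sum_{k\ne0}\big\langle b_k,[\mathcal L+\nu_-(k)\Pi-E]\,b_k\big\rangle.\tag{23}$$

Differentiating the sector condition gives $b_j(\theta u)=e^{-ip}b_{j+1}(u)$. Hence $b_k$ belongs to sector $p-k$. By the choice of $p$ and by subadditivity, every eigenvalue $E'$ of $\mathcal L$ in that sector satisfies

$$E'\ge\Delta(p-k)\ge\varphi(p-k)+E-\varphi(p)\ge E-\varphi(k).$$

If $E'\le4$, the bracket in Eq. (23) is at least $\nu_-(k)-\varphi(k)>0$. If $E'>4$, it equals $E'-E>0$. The right side of Eq. (23) is therefore strictly positive, which is a contradiction.

Thus $\Delta(q)\ge\varphi(q)$. Letting $\eta\to0$ and using Eq. (8) proves the first inequality in Eq. (5).

## IV. DYNAMICAL STRUCTURE FACTOR

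### A. Upper bound

The second inequality in Eq. (5) holds because $F$ is supported on $\omega\ge\omega_*$. For the third we return to the original potential and use the third moment sum rule [18], in the form

$$\bar\omega^2\le\frac{q^4}4+3q^2\langle p_j^2\rangle+2\sum_{r\ge1}\big\langle(1-\cos qs_{jr})\,V''(s_{jr})\big\rangle.\tag{24}$$

For a smooth potential this is an identity. Our $V$ has a logarithmic singularity, so it is a local $L^2$ limit of smooth potentials, whose ground states converge in the Sobolev space $H^2$. The left side is lower semicontinuous in this limit. The last term converges once its two derivatives are moved onto the product of $1-\cos qx$ and the pair density. This justifies Eq. (24).

To bound the kinetic energy, take a Slater determinant of orbitals confined to $|x-j|\le\min(\kappa,\frac14)$. Its kinetic energy is at most $CN\kappa^{-2}$. The terms of Eq. (7) linear in $y_{jr}$ cancel, so Eq. (6) bounds its potential energy $\sqrt g\,U$ by $CNg\kappa^2=CN\kappa^{-2}$. Since $U\ge0$, the ground state has $\langle p_j^2\rangle\le C\kappa^{-2}$. It vanishes at contact, so Hardy's inequality gives $\langle s_{j1}^{-2}\rangle\le C\kappa^{-2}$.

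Equation (17) with $f=1$, fact (i) and Fatou's lemma give

$$\langle|y_{jr}|^3\rangle\le Cr^{3/2},\qquad\langle y_{j1}^6\rangle\le C.$$

The event $s_{j1}<\frac12$ thus has probability at most $C\kappa^6$. By Hölder's inequality,

$$\langle s_{j1}^{-3/2}\rangle\le2^{3/2}+C(\kappa^{-2})^{3/4}(\kappa^6)^{1/4}\le C .$$

The separation $s_{jr}$ is a sum of $r$ identically distributed spacings, so convexity gives $\langle s_{jr}^{-3/2}\rangle\le Cr^{-3/2}$. Another use of Hölder's inequality yields

$$\Big\langle\Big|\frac1{s_{jr}}-\frac1r\Big|\Big\rangle=\frac\kappa r\Big\langle\frac{|y_{jr}|}{s_{jr}}\Big\rangle\le\frac{C\kappa}{r^{3/2}}.\tag{25}$$

By Eq. (6), $2(1-\cos qs)V''(s)\le\Gamma(s)$, where $\Gamma(s)=4g(1-\cos qs)/s^3$. We have $\sum_r\Gamma(r)=\Omega^2$ and $|\Gamma'(s)|\le10gq^2/s^2$. The latter implies

$$|\Gamma(s)-\Gamma(r)|\le10gq^2\,|1/s-1/r| .$$

Equations (24) and (25) now give

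$$\bar\omega^2\le\Omega^2+Cq^2(1+\kappa^{-2}+g\kappa)\le\Omega^2\,(1+C\kappa/\ell).$$

This completes the proof of Eq. (5).

### B. Consequences

All the bounds below are uniform in $N$. They therefore hold for every thermodynamic limit point of $F$.

*Absence of the continuum.* Equation (5) implies

$$S(q,\omega)=0\qquad\text{for }\ \omega<\frac{\Omega(q)}{1+C\delta/\ell(q)}.\tag{26}$$

The RPA continuum occupies $|\omega-\pi q|\le q^2/2$ and has nonzero weight. It lies inside the region (26) for small $q$ at any density, and for all $0<q\le k_F$ at sufficiently low density. The exact Hamiltonian has no eigenstates there, so this weight is an artifact of RPA.

By Eq. (8), the lower bound in Eq. (5) also holds at any total momentum, with $q$ its distance from the nearest multiple of $2k_F$.

*Exhaustion of the sum rule.* The distribution $F$ is supported above $\omega_*$, and its mean is at most $\bar\omega$. Markov's inequality gives, for every $t>0$,

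$$\int_{\omega>(1+t)\omega_*}F(q,\omega)\,d\omega\le\frac{\bar\omega-\omega_*}{t\,\omega_*}\le\frac{C\delta}{t\,\ell(q)}.\tag{27}$$

As $\delta/\ell\to0$, the whole oscillator strength collects in a single line at $\Omega(q)$.

*Static response.* For $m=1,2$, Jensen's inequality and the support of $F$ give $\bar\omega^{-m}\le\int\omega^{-m}F\,d\omega\le\omega_*^{-m}$. The static structure factor and the static density susceptibility are therefore

$$S(q)=\frac{q^2}{2\Omega(q)}\Big[1+O\Big(\frac\delta\ell\Big)\Big],\qquad\chi(q)=\frac{q^2}{\Omega(q)^2}\Big[1+O\Big(\frac\delta\ell\Big)\Big].\tag{28}$$

*Zeros of the dielectric function.* The exact dielectric function obeys

$$\frac1{\epsilon(q,\omega)}=1+q^2v(q)\int\frac{F(q,\omega')\,d\omega'}{\omega^2-\omega'^2}.$$

The right side is analytic in the entire complex disk $|\omega|<\omega_*(q)$. Continuation through the real axis within this disk produces no zero of $\epsilon$. There is thus no second mode in the disk, damped or undamped. For the polarized wire this confirms beyond RPA the conclusion that Ref. [2] reached within it.

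*Accuracy of the RPA dispersion.* For polarized electrons, RPA gives $\omega_{\rm RPA}^2=q^2[\pi^2+v(q)]+o(q^2)$. Here $v(q)=2g[\ln(1/qa)+c_0]+o(1)$, with $c_0$ a numerical constant.

At fixed $g$, Eq. (5) says that both $\omega_*^2$ and $\bar\omega^2$ equal $2gq^2\ln(1/q)+O(q^2)$, uniformly for $a\le1$. The logarithmic term of RPA is therefore exact. On the other hand,

$$\liminf_{q\to0}\frac{\omega_{\rm RPA}^2-\bar\omega^2}{q^2}\ge2g\ln\frac1a-C_g,\tag{29}$$

where $C_g$ depends only on $g$. This is positive for a thin wire, so the RPA term of order $q^2$ is not exact. The logarithm is cut off by the electron spacing rather than the width, as one expects from the Wigner crystal picture [6,7]. In the dilute limit, Eqs. (4) and (5) fix the constant accompanying the logarithm as $\frac32+O(\delta)$.

## V. SPIN AND FINITE TEMPERATURE

We now allow any spin, any $N$, and any pure or mixed state with $\langle H\rangle\le N\bar E$, where $\bar E\ge1$. Constants in this section depend on $g$ and $a$. Put $n_q(t)=\langle\rho_q(t)\rangle/N$ and $\omega_0^2=q^2v(q)$. We show that under the exact dynamics

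$$|\ddot n_q+\omega_0^2\,n_q|\le C\bar Eq^2,\qquad0<q\le1.\tag{30}$$

Split $V=V_1+V_2$ with $V_1=g/(a+|x|)$. The function $V_2$ is positive, diverges logarithmically at the origin, and behaves as $ga/x^2$ at infinity. It is therefore integrable and satisfies $|xV_2'|\le CV_2$. The transform of $V_1$ is

$$v_1(k)=2g\int_0^\infty\frac{s\,e^{-as}}{s^2+k^2}\,ds .$$

Thus $v_1$ decreases with $|k|$, while $k^2v_1$ increases, and $|(kv_1)'|\le v_1$.

Let $K$ be the kinetic energy and let $H_1=(2N)^{-1}\sum_{k\ne0}v_1(k)|\rho_k|^2$. Let $H_2$ be the pair energy of the periodized $V_2$. All three are nonnegative, and $H\ge K+H_1+H_2-CN$. By energy conservation each has expectation at most $CN\bar E$ at all times.

The equation of motion, read in expectation, is

$$\ddot\rho_q=-q^2\sum_jp_je^{iqx_j}p_j-\frac{q^4}4\rho_q-\frac qN\sum_{k\ne0}kv_1(k)\rho_k\rho_{q-k}-iq\sum_{i<j}\big(e^{iqx_i}-e^{iqx_j}\big)V_2'(x_i-x_j),$$

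with periodic images understood in the last sum. The expectations of the first, second and last terms are bounded by $2q^2\langle K\rangle$, $Nq^4/4$ and $Cq^2\langle H_2\rangle$.

In the third term, $k=q$ contributes $-q^2v_1(q)\rho_q$, and $v(q)-v_1(q)$ is bounded. We symmetrize the rest of this sum under $k\to q-k$ and use

$$|kv_1(k)+(q-k)v_1(q-k)|\le\int_{k-q}^kv_1(k')\,dk'\le Cq\min\{v_1(k),v_1(q-k)\}.$$

If $\max(|k|,|k-q|)\ge2q$, the last step holds because $v_1$ varies by at most a factor of four on the interval. Otherwise it follows from $\int_{-2q}^{2q}v_1\le Cqv_1(2q)$, since $v_1$ diverges only logarithmically. The rest of the sum is therefore bounded by $Cq^2H_1$. This proves Eq. (30).

As an application, take thermal equilibrium at any fixed temperature, for which $\bar E$ can be chosen independently of $N$. Apply the pulse $\exp[i(w/q)\sum_j\sin qx_j]$, which imparts the velocity $w\cos qx$, with $w>0$. It raises the energy per particle by $w^2/4$ and gives $n_q(0)=0$ and $\dot n_q(0)=iqw/2$. Integrating Eq. (30) yields

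$$n_q(t)=\frac{iqw}{2\omega_0}\Big[\sin\omega_0t+O\Big(\frac{\bar E+w^2}{w}\,\frac{\omega_0t}{\sqrt{v(q)}}\Big)\Big].\tag{31}$$

At fixed $w$ and $q\to0$, the density amplitude tends to zero. The wave oscillates at the plasma frequency, with negligible loss, for any number of periods small compared with $\sqrt{\ln(1/q)}$.

## VI. CONCLUSION

We have shown that the plasmon of a spin-polarized Coulomb wire is asymptotically both the bottom of the excitation spectrum and the carrier of the whole oscillator strength. This holds at long wavelengths for every coupling, and for all $q\le k_F$ at low density. The plasmon dominance found within RPA in Ref. [2] is thus a property of the microscopic Hamiltonian. Two other RPA features do not survive: the electron-hole continuum below the plasmon and, in thin wires, the $q^2$ term of the squared frequency.

The results have limitations. Equation (27) bounds the relative width of the line only by a multiple of $\delta/\ell$, and it does not determine the line shape. We have not evaluated the constants, so we make no numerical comparison with experiment. Impurities are not included.

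Finally, we do not expect Eq. (26) to hold in an unpolarized wire, where coupling to spin excitations should put weight below the plasmon [19]. For that case, and for finite temperature, we have proved only the finite amplitude result (31). Whether the plasmon exhausts the sum rule there in strict linear response is not settled by our argument.
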